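\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\title[Bismut-Lott torsion and Borel regulators]{The Bismut-Lott torsion realizes \\ the Borel regulators of all number fields}
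\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geqslant 1$, we show that the Borel regulator of any element of $K_{2k+1}(\Qb)$ is a period of the Bismut-Lott analytic torsion of a family of closed manifolds, with coefficients in an acyclic unitarily flat bundle of rank two. The construction is compatible with Galois conjugation. It expresses volumes of hyperbolic $3$-manifolds and special values of Dedekind zeta functions in terms of analytic torsion. We also construct a continuum of linearly independent analytic invariants which satisfy all the axioms of Igusa and Ohrt and agree with the Bismut-Lott torsion for finite holonomy. Thus these axioms do not determine the higher torsion of general unitarily flat bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a unitarily flat vector bundle with vanishing cohomology over a closed manifold. Its Reidemeister torsion is the logarithm of the absolute value of a determinant, that is, the regulator of an element of $K_1(\C)$. By the theorem of Cheeger \cite{ch} and M\"uller \cite{mu}, this number can be read off the spectrum of the Hodge Laplacian.

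For a family of manifolds, Bismut and Lott \cite{bl} defined analytic torsion forms (BL-torsion). Topological counterparts are due to Igusa and Klein \cite{ig} (IK-torsion) and to Dwyer, Weiss and Williams \cite{dww}. In degree $2k$, the logarithm is replaced by the Borel regulator on $K_{2k+1}(\C)$. Comparison theorems under Morse theoretic assumptions were obtained by Bismut and Goette \cite{bg}, Goette \cite{g2}, and Puchol and Yan \cite{py}.

A basic question is how much of algebraic $K$-theory these invariants see. For circle bundles, Igusa and Klein \cite{ik,ig} and Bismut and Lott \cite{bl} found polylogarithms of roots of unity, which are regulators of cyclotomic fields. As far as we know, the periods evaluated since then for unitary coefficients are all of this type (see the survey \cite{g}).

The axiomatic theory gives a reason for this. Igusa \cite{ig2} showed that, for trivial coefficients, a short list of axioms leaves only two invariants: IK-torsion and a Miller-Morita-Mumford class. Ohrt \cite{ohrt} extended this to finite holonomy, under assumptions on the base and the fiber. In these settings everything is determined by circle and sphere bundles. Puchol, Zhang and Zhu \cite{pzz} formulated the axioms for arbitrary unitary holonomy and verified them for BL-torsion, using \cite{ma,pzz2}. They deduced that BL-torsion and IK-torsion agree, up to normalization and a characteristic class, in the settings of Igusa and Ohrt. A uniqueness theorem for arbitrary unitary holonomy would give the comparison in general.

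We show that infinite holonomy behaves very differently. The Borel regulators of all number fields occur as BL-torsions, and no such uniqueness theorem exists.

We now state the results precisely.

\vspace{4mm}
\noindent\textbf{Borel regulator and torsion class.}
Fix an integer $k\geqslant 1$ and put $\e=(-1)^k$. For a flat complex vector bundle $V$ with a Hermitian metric $h$, the characteristic form of \cite{bl} has degree $2k+1$ component
\begin{equation}
\label{eq-f}
f_k(V,h)=\frac{1}{(2\pi i)^k\,k!}\Tr\Big[\Big(\frac{h^{-1}\nabla h}{2}\Big)^{2k+1}\Big]\;.
\end{equation}
It is real and closed. It defines a class in $H^{2k+1}(BGL(\C),\R)$, where $GL(\C)$ is discrete. Evaluating this class on Hurewicz images gives the Borel regulator
\[
r_k:K_{2k+1}(\C)\rightarrow\R\;.
\]

Let $M\rightarrow S$ be a smooth fibration with closed odd-dimensional fiber $Z$. Let $G$ be a flat bundle over $M$ which is acyclic, i.e., $H^\bullet(Z,G)=0$. Then the analytic torsion form is closed. Its component of degree $2k$ defines a class
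\[
\tau_k^\mathrm{BL}(M/S,G)\in H^{2k}(S,\R)\;,
\]
which is independent of all metrics. The integrals of this class over closed oriented $2k$-manifolds are called its periods.

For a field automorphism $\sigma$ of $\C$, let $G^\sigma$ be the flat bundle obtained by applying $\sigma$ to the holonomy matrices of $G$. This operation preserves acyclicity. In general it destroys unitarity.

\vspace{4mm}
\noindent\textbf{Realization of Borel regulators.}
We write $\bar x$ for the complex conjugate of a $K$-theory class $x$.

\begin{thm}
\label{thm-main}
Let $x\in K_{2k+1}(\Qb)$. There exist a closed oriented manifold $S$ of dimension $2k$, a smooth fibration $M\rightarrow S$ with closed oriented odd-dimensional fiber, and an acyclic unitarily flat bundle $F$ of rank $2$ over $M$, such that for every $\sigma\in\Aut(\C)$,
\begin{equation}
\label{eq-main}
\int_S\tau_k^\mathrm{BL}(M/S,F^\sigma)=r_k(\sigma x)+\e\,r_k(\sigma\bar x)\;.
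\end{equation}
In particular, $\int_S\tau_k^\mathrm{BL}(M/S,F)=2r_k(x)$.
\end{thm}

Let $\mathscr{P}_k\subseteq\R$ be the set of periods of $\tau_k^\mathrm{BL}$ for closed oriented odd-dimensional fibers and acyclic unitarily flat bundles of rank $2$.

\begin{cor}
\label{cor-main}
The following statements hold.
\begin{enumerate}
\item The set $\mathscr{P}_k$ contains $r_k\big(K_{2k+1}(\Qb)\big)$.
\item If $N$ is a closed oriented hyperbolic $3$-manifold, then $\mathrm{vol}(N)/\pi\in\mathscr{P}_1$.
\item Let $E$ be a number field whose zeta function vanishes to order $d>0$ at $-k$. The leading Taylor coefficient of $\zeta_E$ at $-k$ is the determinant of a $d\times d$ matrix with entries in $\mathscr{P}_k$.
\end{enumerate}
\end{cor}

\vspace{2mm}
\noindent\textbf{New higher torsion invariants.}
Call $(M/S,F)$ admissible if the fiber $Z$ is closed, $F$ is unitarily flat, and $H^\bullet(Z,F)$ has a filtration by flat subbundles with unitary quotients. In \cite{pzz}, the class $\tau_k^\mathrm{BL}(M/S,F)$ is defined for all admissible pairs and is shown to satisfy the seven axioms recalled in \S\ref{ss-axioms}. Let $\Q^\mathrm{ab}$ be the field generated by the roots of unity.

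\begin{thm}
\label{thm-new}
For each $\sigma\in\Aut(\C/\Q^\mathrm{ab})$, there is an invariant $\tau_k^\sigma(M/S,F)\in H^{2k}(S,\R)$ of admissible pairs with the following properties.
\begin{enumerate}
\item It satisfies Axioms 1--7.
\item It equals $\tau_k^\mathrm{BL}(M/S,F)$ if $\sigma=\mathrm{Id}$ or if $F$ has finite holonomy.
\item Suppose that $\sigma_1,\dots,\sigma_n$ define distinct double cosets in $\Gal(\Qb/\Q)$ with respect to complex conjugation. Then $\tau_k^{\sigma_1},\dots,\tau_k^{\sigma_n}$ are linearly independent over $\R$, even on acyclic bundles of rank $2$ with odd-dimensional fiber.
\end{enumerate}
Hence, in each positive even degree, there is a continuum of linearly independent invariants which satisfy the axioms and vanish for finite holonomy.
\end{thm}

For comparison, the spaces of invariants found by Igusa and Ohrt have dimension at most one on odd-dimensional fibers. The rank $2$ in Theorem \ref{thm-new} is optimal, and the new invariants are constant under acyclic unitary deformations (Remark \ref{rem-def}).

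Two limitations should be stated. We do not prove that every element of $\mathscr{P}_k$ is a Borel regulator. We also make no claim about the linear independence over $\Q$ of individual regulators. The failure of the cyclotomic picture is detected by Galois conjugation.

\vspace{4mm}
\noindent\textbf{Idea of the proof.}
We represent $x$ by a flat bundle $V$ over a closed $(2k+1)$-manifold $Y$. If $r_k(x)\neq0$, the index theorem of \cite{bl} prevents $V$ from being the fiberwise homology of a smooth family over $Y$ with unitary coefficients. We cut $Y$ along a hypersurface $S$, in such a way that $V$ is a fiberwise homology over each half. Over $S$, we map one family to the other by a homology isomorphism. The mapping cone is acyclic, and Stokes' formula computes its torsion.

The difficulty is to produce an actual map between actual families. We use a unitary representation $\rho$ which is rigid, by a theorem of Margulis. Because of rigidity, inverting the matrices that $\rho$ makes invertible collapses the group ring to $M_2(\Qb)$. The excision theorem of Land and Tamme \cite{lt} then gives the decomposition of $Y$. The converse Riemann-Roch theorem of \cite{dww} makes the two families smooth.

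Several ingredients have earlier sources. Higher torsion as a transgression of Borel classes is a theme of \cite{ig,bl}. Klein and Williams \cite{kw} used algebraic $K$-theory to detect fibrations that cannot be smoothed. Derived localization at matrices is studied in \cite{nr,dw}. The combination of Galois conjugation with Borel's theorem is familiar from Reznikov's work \cite{rez}.

\vspace{4mm}
\noindent\textbf{Notations.}
Flat bundles are complex and of finite rank, unless another field is named. Complex conjugation is denoted by $c$, so that $(\overline V)^\sigma=V^{\sigma c}$. If $V$ is unitary, then $V^*\simeq\overline V$, hence
\begin{equation}
\label{eq-dual}
(V^\sigma)^*\simeq V^{\sigma c}\;.
\end{equation}
We put $Q_k(S)=\Omega^{2k}(S)/d\Omega^{2k-1}(S)$. A torsion form always means its component of degree $2k$, viewed in $Q_k(S)$.

Ring spectra are $E_1$-rings, modules are right modules, and $\Sp$ is the sphere spectrum. Limits, colimits and diagrams are taken in $\infty$-categories. A module is finite if it has a finite cell structure. A family of objects over a space $Y$ is a functor on the $\infty$-groupoid $Y$.

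\section{Preliminaries}

\subsection{Borel regulator}
The matrix-valued $1$-form $h^{-1}\nabla h$ is self-adjoint. Transposing a product of $2k+1$ such forms introduces the sign $\e$. Hence
\begin{equation}
\label{eq-sym}
f_k(\overline V,\overline h)=\e f_k(V,h)\;,\qquad f_k(V^*,h^*)=-\e f_k(V,h)\;,\qquad r_k(\bar x)=\e r_k(x)\;.
\end{equation}

We will use Borel's theorem \cite{bo1,bo2}. Up to a nonzero rational factor, the normalization \eqref{eq-f} is that of Beilinson (see \cite{bur}).

\begin{thm}[Borel]
\label{thm-borel}
Let $E$ be a number field. The map $x\mapsto(r_k(\iota x))_\iota$ induces an isomorphism
\[
K_{2k+1}(E)\otimes\R\simeq\big\{t:\Hom(E,\C)\rightarrow\R\;:\;t(c\iota)=\e t(\iota)\big\}\;.
\]
The dimension $d$ of this space is the order of $\zeta_E$ at $-k$. Let $x_1,\dots,x_d\in K_{2k+1}(E)$ be a rational basis, and let $\iota_1,\dots,\iota_d$ be embeddings giving coordinates on the right hand side. Then the leading coefficient of $\zeta_E$ at $-k$ lies in $\Q^\times\det\big(r_k(\iota_ax_b)\big)$.
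\end{thm}

\subsection{Torsion form of a composition series}
For an exact sequence $0\rightarrow V'\rightarrow V\rightarrow V''\rightarrow0$ of flat bundles with metrics over $S$, let $\T(V',V,V'')\in Q_k(S)$ be the torsion form of \cite[\S II]{bl}. It has the following properties.
\begin{itemize}
\item[(T1)] We have $d\T=f_k(V')-f_k(V)+f_k(V'')$. The form $\T$ is natural, depends smoothly on the data, and vanishes for an orthogonal direct sum of flat bundles. These properties characterize it \cite[Thm. A1.2]{bl}.
\item[(T2)] In a commutative $3\times3$ diagram with short exact rows and columns, the alternating sum of the torsion forms of the rows equals that of the columns \cite[Thm. A1.4]{bl}.
\item[(T3)] The torsion form of a finite complex is the signed sum of the torsion forms of the short exact sequences formed by its terms, kernels, images and cohomology (see \cite{lo}, \cite[\S3]{ma}).
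\end{itemize}

On each component of $S$, choose one bundle $L$ in every isomorphism class of irreducible flat bundles, and a metric $h_L$ on it. We call the $h_L$ reference metrics. The next lemma adapts the correction terms of \cite{ma,pzz} to reference metrics which need not be flat.

\begin{lem}
\label{lem-theta}
There is a unique rule assigning $\Theta(V,h)\in Q_k(S)$ to each flat bundle with a metric, such that $\Theta(L,h_L)=0$ and, for all short exact sequences,
\begin{equation}
\label{eq-theta}
\Theta(V')-\Theta(V)+\Theta(V'')=\T(V',V,V'')\;.
\end{equation}
If $L_1,\dots,L_r$ are the composition factors of $V$, then
\begin{equation}
\label{eq-dtheta}
d\Theta(V,h)=f_k(V,h)-\sum_jf_k(L_j,h_{L_j})\;.
\end{equation}
If $\Theta^\vee$ is the rule attached to the reference metrics $(L^*,h_L^*)$, then
\begin{equation}
\label{eq-thetadual}
\Theta(V,h)+\e\,\Theta^\vee(V^*,h^*)=0\;.
\end{equation}
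\end{lem}

\begin{proof}
Choose a composition series $0=V_0\subset\dots\subset V_r=V$ and isomorphisms $V_j/V_{j-1}\simeq L_j$. Give $V_j$ the induced metric. The requirements force
\begin{equation}
\label{eq-deftheta}
\Theta(V,h)=-\sum_{j=1}^r\T(V_{j-1},V_j,L_j)\;.
\end{equation}
By (T2) and induction on $r$, identity \eqref{eq-theta} holds for arbitrary metrics, provided the series of $V$ is obtained by concatenating those of $V'$ and $V''$. It remains to show that \eqref{eq-deftheta} is independent of the choices. We use induction on $r$.

If $r=1$, two isomorphisms $V\simeq L_1$ differ by a scalar. So we must show that the torsion form comparing $h$ with $\lambda h$ vanishes, where $\lambda>0$ is constant. By (T1), up to sign it is the integral over $[0,1]$ of the form $f_k(V,\lambda^th)$ on $S\times[0,1]$. This is a multiple of $\Tr[(h^{-1}\nabla h)^{2k}]$, which is zero.

Let $r\geqslant2$, and consider two series with first terms $V_1$ and $V_1'$. If $V_1=V_1'$, we conclude by concatenation and induction. Otherwise, by the same argument, we may assume that both series pass through $V_1\oplus V_1'$, and then that $V=V_1\oplus V_1'$. The difference of the two sums is independent of $h$, by \eqref{eq-theta} applied to the identity of $V$. For the orthogonal sum of the reference metrics, both sums vanish.

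Identity \eqref{eq-dtheta} follows from (T1). By (T1) and \eqref{eq-sym}, dualizing a short exact sequence multiplies its torsion form by $-\e$. So \eqref{eq-thetadual} follows from uniqueness.
\end{proof}

For graded bundles, $f_k$ and $\Theta$ denote alternating sums. By (T3), the torsion form of a complex $E^\bullet$ with cohomology $H^\bullet$ is
\begin{equation}
\label{eq-complex}
\T(E^\bullet)=\Theta(E^\bullet)-\Theta(H^\bullet)\;.
\end{equation}

\subsection{Analytic torsion form}
Let $M\rightarrow S$ be a smooth fibration with compact fiber $Z$, and let $G$ be any flat bundle over $M$. Choose a horizontal distribution, a metric on $TZ$ and a metric $h$ on $G$. If $Z$ has a boundary, take these data to be products near it and use absolute boundary conditions. Let $\T(M/S,G)\in Q_k(S)$ be the analytic torsion form. Equip $H^\bullet(Z,G)$ with the $L^2$-metric. For $Z$ closed, \cite[Thm. 3.23]{bl} gives
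\begin{equation}
\label{eq-bl}
d\T(M/S,G)=\int_Ze(TZ,\nabla^{TZ})f_k(G,h)-f_k\big(H^\bullet(Z,G)\big)\;.
\end{equation}
The first term vanishes if $\dim Z$ is odd. We set
\begin{equation}
\label{eq-corrected}
\T_\Theta(M/S,G)=\T(M/S,G)+\Theta\big(H^\bullet(Z,G)\big)\;.
\end{equation}
Suppose that $(M/S,F)$ is admissible, that the metric on $F$ is flat, and that $h_L$ is flat for every unitary $L$. Then $\T_\Theta(M/S,F)$ represents the class $\tau_k^\mathrm{BL}(M/S,F)$ of \cite{pzz}.

Let $Z$ be closed, and let a fiberwise hypersurface cut $M$ into two pieces. Let $M_3$ be a two-sided collar on which all data are products. Let $M_1,M_2$ be the two pieces enlarged by $M_3$. The gluing formula \cite[Thm. 0.1]{pzz2} holds for arbitrary flat bundles. Applying \eqref{eq-complex} to its Mayer-Vietoris term, it becomes
\[
\T_\Theta(M/S,G)=\T_\Theta(M_1/S,G)+\T_\Theta(M_2/S,G)-\T_\Theta(M_3/S,G)\;.
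\]
Now let $A_1,\dots,A_4$ be fibrations with flat bundles, having the same fiberwise boundary and matching product data near it. Applying this formula four times gives
\begin{equation}
\label{eq-glue}
\T_\Theta(A_1\cup A_2)+\T_\Theta(A_3\cup A_4)=\T_\Theta(A_1\cup A_3)+\T_\Theta(A_2\cup A_4)\;.
\end{equation}

\begin{lem}
\label{lem-stokes}
Let $Y$ be a compact oriented $(2k+1)$-manifold with boundary $S$. Let $N\rightarrow Y$ be a smooth fibration with closed odd-dimensional fiber. Let $G$ be a flat bundle over $N$, with fiberwise cohomology $H^\bullet$. For any metric $h^H$ on $H^\bullet$ over $Y$, we have
\[
\int_S\T_\Theta(N|_S/S,G)=\int_S\Theta(H^\bullet|_S,h^H)-\int_Yf_k(H^\bullet,h^H)\;.
\]
\end{lem}

\begin{proof}
Extend the geometric data from $S$ to $Y$. For the $L^2$-metric, the identity follows from \eqref{eq-bl} and Stokes' formula. The torsion form comparing two metrics on $H^\bullet$ is defined on all of $Y$. So the right hand side is independent of $h^H$, by \eqref{eq-theta}, (T1) and Stokes' formula.
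\end{proof}

\subsection{The axioms of Igusa and Ohrt}
\label{ss-axioms}
We use the formulation of \cite{pzz}. Let $\tau(M/S,F)\in H^{2k}(S,\R)$ be an invariant of admissible pairs.
\begin{enumerate}
\item (Naturality) $\tau$ commutes with base change.
\item (Additivity) If $M=M_1\cup M_2$ is glued along the fiberwise boundary, then $2\tau(M)=\tau(DM_1)+\tau(DM_2)$. Here $D$ denotes the fiberwise double.
\item (Transfer) If $q:M'\rightarrow M$ is the $\mathbb{S}^n$-bundle of an oriented vector bundle, then
\[
\tau(M'/S,q^*F)=\chi(\mathbb{S}^n)\tau(M/S,F)+\int_Ze(TZ)\,\tau(M'/M,q^*F)\;.
\]
\item (Triviality) If $k$ is odd, $\tau$ vanishes for the trivial line bundle.
\item (Coefficients) $\tau$ is additive under direct sums of flat bundles.
\item (Induction) If $p:M\rightarrow M'$ is a finite covering over $S$, then $\tau(M/S,F)=\tau(M'/S,p_*F)$.
\item (Continuity) Consider the circle bundle of the $n$-th power of the universal line bundle, with its standard flat line bundle of fiberwise holonomy $\alpha$, where $\alpha^n=1$. Then $n^{-k}\tau$ depends continuously on the root of unity $\alpha$.
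\end{enumerate}

\section{Families of modules}

\subsection{A rigid unitary representation}
Let $\mathbb{H}\subseteq M_2(\Qb)$ be the standard algebra of Hamilton quaternions over $\Qb\cap\R$. Its group $\mathbb{H}^1$ of elements of norm one lies in $SU(2)$. Let $\mu_4$ be the group of fourth roots of unity. Define a discrete group and a representation by
\[
\Gamma=\mathbb{H}^1\times\mu_4\;,\qquad\rho:\Gamma\rightarrow U(2)\;,\qquad\rho(g,z)=zg\;.
\]
We extend $\rho$ to a ring homomorphism $\Z[\Gamma]\rightarrow M_2(\Qb)$. Let $\mathscr{W}$ be the set of square matrices over $\Z[\Gamma]$ which become invertible under $\rho$.

\begin{lem}
\label{lem-rigid}
The homomorphism $\rho:\Z[\Gamma]\rightarrow M_2(\Qb)$ is surjective. If a ring homomorphism $\Z[\Gamma]\rightarrow D$ makes all matrices in $\mathscr{W}$ invertible, then it factors through $\rho$.
\end{lem}

\begin{proof}
Let $a$ be a real algebraic number with $|a|\leqslant1$. The quaternion $g=a+\sqrt{1-a^2}\,\mathbf{i}$ has norm one, and $g+g^{-1}=2a$. Hence the image of $\rho$ contains $\Qb\cap\R$. It also contains $\mathbf{i},\mathbf{j},\mathbf{k}$ and the scalar $\sqrt{-1}$. So $\rho$ is surjective.

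Let $y\in\ker\rho$. Choose a number field $E\subseteq\R$ and a multiple $N$ of $30$ such that $y\in\Z[\Gamma_1]$, where $\Gamma_1=\Gamma_0\times\mu_4$ and $\Gamma_0$ is the group of quaternions of norm one with coordinates in $\mathcal{O}_E[1/N]$. The group $\Gamma_0$ is an $S$-arithmetic subgroup of a form of $SL_2$ over $E$, so it is finitely generated \cite{bs}. This form splits at the places above $3$ and $5$, so the total rank is at least $2$.

By Margulis' superrigidity theorem \cite[Ch. VIII, Thm. B]{mar}, every finite-dimensional representation of $\Gamma_0$ in characteristic zero agrees, on a subgroup of finite index, with an algebraic representation of a semisimple group. It is therefore completely reducible. The same then holds for $\Gamma_1$.

Let $I$ be the kernel of $\rho$ on $\Q[\Gamma_1]$. It has finite codimension in a finitely generated algebra. Thus it is generated, as a left ideal, by finitely many elements $y_1,\dots,y_n$. It follows that $\Q[\Gamma_1]/I^2$ is finite-dimensional. By complete reducibility this algebra is semisimple, so its nilpotent ideal $I/I^2$ is zero. We can therefore write
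\[
y_i=\sum_ja_{ij}y_j\qquad\text{with }a_{ij}\in I\;.
\]
The positive integers belong to $\mathscr{W}$, so $D$ is a $\Q$-algebra. A positive multiple of the matrix $1-(a_{ij})$ belongs to $\mathscr{W}$, so this matrix is invertible over $D$. It annihilates the column $(y_j)$. Hence all $y_j$ map to zero in $D$, and so does $y$.
\end{proof}

\subsection{Localization}
Let $R=\Sp[\Gamma]$ be the spherical group ring. For an $R$-module $P$, put $P(\rho)=P\otimes_R\Qb^2$.

\begin{prop}
\label{prop-loc}
There is a map of connective ring spectra $R\rightarrow R'$ with the following properties.
\begin{enumerate}
\item On $\pi_0$ it is $\rho:\Z[\Gamma]\rightarrow M_2(\Qb)$.
\item Over a finite complex $S$, let $Q$ be a family of finite spectra and $P$ a family of finite $R$-modules. Let $\phi:Q\otimes R'\rightarrow P\otimes_RR'$ be a map of families of $R'$-modules. Then there are a finite $R$-module $J$, a map $u:J\rightarrow R$ and a map of families $v:Q\otimes J\rightarrow P$ such that, after base change to $R'$, the map $u$ is an equivalence and $v\simeq\phi\circ(1\otimes u)$.
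\end{enumerate}
\end{prop}

\begin{proof}
For $a\in\mathscr{W}$ of size $n$, let $C_a$ be the cofiber of $a:R^n\rightarrow R^n$. Let $\mathscr{N}$ be the localizing subcategory of $R$-modules generated by the $C_a$. Since these generators are compact, the localization with kernel $\mathscr{N}$ is base change along a ring map $R\rightarrow R'$ (see \cite{dw,nr}). A module $P$ is local if and only if every $a\in\mathscr{W}$ acts bijectively on $(\pi_*P)^n$.

The module $R'$ is obtained from $R$ by repeatedly attaching cones on all nonzero homotopy classes of maps from the $\Sigma^jC_a$. If the target is connective, such classes exist only for $j\geqslant-1$, and their cones add cells of nonnegative dimension. Hence $R'$ is connective.

Put $D=\pi_0R'$. The matrices in $\mathscr{W}$ are invertible over $D$, so Lemma \ref{lem-rigid} gives a ring map $M_2(\Qb)\rightarrow D$. Every discrete $M_2(\Qb)$-module $P$ is local, hence
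\[
\Hom_{M_2(\Qb)}(D,P)=\pi_0\Hom_R(R',P)=\pi_0\Hom_R(R,P)=P\;.
\]
By Yoneda's lemma, $M_2(\Qb)\rightarrow D$ is bijective. This proves (1).

The Verdier quotient of the finite $R$-modules by those in $\mathscr{N}$ embeds fully faithfully into $R'$-modules. The formula for mapping spectra in such a quotient \cite[Thm. I.3.3]{ns} gives, naturally in the finite module $P$,
\[
P\otimes_RR'\simeq\colim_{u:J\rightarrow R}\Hom_R(J,P)\;.
\]
The colimit is filtered, and runs over the maps $u$ from finite modules with cofiber in $\mathscr{N}$. As each $Q_s$ is finite, we get
\[
\Hom_{R'}(Q_s\otimes R',P_s\otimes_RR')\simeq\colim_u\Hom_R(Q_s\otimes J,P_s)\;,
\]
naturally in $s\in S$. Maps of families are obtained by taking the limit over $S$. This limit is finite, so it commutes with the filtered colimit. This proves (2).
\end{proof}

\subsection{Excision}
We recall two results. First, if $A$ is a connective ring spectrum, the identity component of the space $K(A)$ is $BGL(A)^+$. The natural map $BGL(A)\rightarrow BGL(A)^+$ has acyclic homotopy fiber \cite[Ch. VI]{ekmm}. The second result is the main theorem of \cite{lt}.

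\begin{thm}[Land-Tamme]
\label{thm-lt}
Let $B=A_0\times_{A'}A_1$ be a pullback of ring spectra. The square factors through a ring map $A''\rightarrow A'$, whose underlying map of spectra is $A_1\otimes_BA_0\rightarrow A'$, such that
\[
K(B)\simeq K(A_0)\times_{K(A'')}K(A_1)\;.
\]
\end{thm}

The next proposition is the algebraic form of Theorem \ref{thm-main}.

\begin{prop}
\label{prop-alg}
Let $x\in K_{2k+1}(\Qb)$. There exist a closed oriented $(2k+1)$-manifold $Y=Y_0\cup_SY_1$ with $S=\partial Y_0=-\partial Y_1$, families $P_i$ of finite $R$-modules over $Y_i$, and a map $v:P_1|_S\rightarrow P_0|_S$, with the following properties.
\begin{enumerate}
\item The maps $Y_i\rightarrow K(R)$ defined by the $P_i$ are homotopic to constants.
\item Each $P_i(\rho)$ is concentrated in degree $0$, and $v(\rho)$ is an isomorphism. Thus the $P_i(\rho)$ glue to a local system $V$ of $\Qb$-vector spaces on $Y$.
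\item For every $\sigma\in\Aut(\C)$, we have $\int_Yf_k(V^\sigma)=r_k(\sigma x)$, where $V^\sigma=V\otimes_{\Qb,\sigma}\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue in four steps.

\vspace{1.5mm}
\noindent\textbf{Step 1.} We construct a square of rings.

Put $B=R\times_{R'}\Sp$. Since $\pi_0R\rightarrow\pi_0R'$ is surjective, the fiber $\mathcal{I}$ of $R\rightarrow R'$ is connective. It is also the fiber of $B\rightarrow\Sp$, so $B$ is connective. Theorem \ref{thm-lt} gives a diagram of rings
\begin{equation}
\label{eq-square}
\vcenter{\xymatrix{B\ar[r]\ar[d]&R\ar[d]&\\ \Sp\ar[r]&R''\ar[r]&R'}}
\end{equation}
whose square becomes cartesian in $K$-theory. The spectrum $R''=\Sp\otimes_BR$ is connective. Its $\pi_0$ is the quotient of $\pi_0R$ by the image of $\pi_0\mathcal{I}$. Therefore $\pi_0R''=\pi_0R'=M_2(\Qb)$.

\vspace{1.5mm}
\noindent\textbf{Step 2.} We lift $x$ to $K_{2k+1}(R'')$.

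The class $x$ comes from $K_{2k+1}(E)=K_{2k+1}(M_2(E))$ for some number field $E$. Since $\pi_0R''$ is a $\Q$-algebra, so is $R''$. Its Postnikov tower consists of square-zero extensions \cite[\S7.4.1]{lu}. The obstructions to lifting the inclusion $M_2(E)\rightarrow\pi_0R''$ through this tower lie in Hochschild cohomology groups of $M_2(E)$ over $\Q$, in positive degrees. These groups vanish, because $M_2(E)$ is a separable $\Q$-algebra.

We obtain a ring map $M_2(E)\rightarrow R''$. It gives a class $x''\in K_{2k+1}(R'')$ whose image under $-\otimes_{R''}\Qb^2$ is $x$.

\vspace{1.5mm}
\noindent\textbf{Step 3.} We construct $Y$.

Write $\mathbb{S}^{2k+1}=D_0\cup_{\mathbb{S}^{2k}}D_1$ as a union of two hemispheres. The cartesian square gives a map $\Omega K(R'')\rightarrow K(B)$, with null-homotopies of its images in $K(R)$ and $K(\Sp)$. Applying it to $x''$, we get a map of squares
\[
\vcenter{\xymatrix{\mathbb{S}^{2k}\ar[r]\ar[d]&D_0\ar[d]\\ D_1\ar[r]&\mathbb{S}^{2k+1}}}
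\quad\longrightarrow\quad
\vcenter{\xymatrix{BGL(B)^+\ar[r]\ar[d]&BGL(R)^+\ar[d]\\ BGL(\Sp)^+\ar[r]&BGL(R'')^+}}
\]
whose last component represents $x''$. Pull back the four maps $BGL\rightarrow BGL^+$. This gives a square of spaces $\widetilde S,\widetilde D_0,\widetilde D_1,\widetilde Y$ mapping to $BGL$ of the square in \eqref{eq-square}. The maps from these four spaces to $\mathbb{S}^{2k},D_0,D_1,\mathbb{S}^{2k+1}$ are acyclic. In particular they induce isomorphisms in oriented bordism.

Choose a closed oriented manifold $S\rightarrow\widetilde S$ representing the bordism class of the identity of $\mathbb{S}^{2k}$. It bounds in $\widetilde D_0$ and in $\widetilde D_1$. Choose null-bordisms $Y_i\rightarrow\widetilde D_i$, and put $Y=Y_0\cup_SY_1$. The map $Y\rightarrow\mathbb{S}^{2k+1}$ has degree one, since $S\rightarrow\mathbb{S}^{2k}$ does. Hence $Y\rightarrow BGL(R'')$ sends $[Y]$ to the Hurewicz image of $x''$.

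\vspace{1.5mm}
\noindent\textbf{Step 4.} We construct the families.

By compactness, the maps from $S,Y_0,Y_1$ factor compatibly through $BGL_n$ for some $n$. They define a family $P_0$ of free $R$-modules over $Y_0$, a family $Q$ of free $\Sp$-modules over $Y_1$, and an equivalence $Q\otimes R''\simeq P_0\otimes_RR''$ over $S$. Extend this equivalence to $R'$ and apply Proposition \ref{prop-loc}(2). We obtain $u:J\rightarrow R$ and $v:(Q\otimes J)|_S\rightarrow P_0|_S$. Put $P_1=Q\otimes J$, which is defined over all of $Y_1$.

The maps $Y_0\rightarrow K(R)$ and $Y_1\rightarrow K(\Sp)$ factor through discs, and $-\otimes J$ is an exact functor. This gives (1). The maps $u$ and $v$ are equivalences over $R'$, and $\Qb^2$ is an $R'$-module. This gives (2). Finally, $V$ is obtained by applying $-\otimes_{R''}\Qb^2$ to the family classified by $Y\rightarrow BGL(R'')$. So (3) follows from Steps 2 and 3.
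\end{proof}

\section{Families of manifolds}

Throughout this section, we fix $x$ and the data of Proposition \ref{prop-alg}.

\subsection{Smoothing}
Let $A(X)$ be Waldhausen's $K$-theory of a space $X$. Let $\Wh(X)$ be the cofiber of the unit map $\Sigma^\infty X_+\rightarrow A(X)$. A fibration with homotopy finite fibers $Z_y$ has a parametrized Euler characteristic. It is a section of the family $A(Z_y)$, given at $y$ by the retractive space $Z_y\sqcup Z_y$. We use the converse Riemann-Roch theorem of \cite[Part III]{dww}; see also \cite{kw}.

\begin{thm}[Dwyer-Weiss-Williams]
\label{thm-dww}
Consider a fibration over a finite complex with homotopy finite fibers $Z_y$. Suppose that its Euler characteristic is homotopic to zero as a section of the family $\Wh(Z_y)$. Then it is fiber homotopy equivalent to a bundle of compact smooth manifolds, possibly with boundary.
\end{thm}

\begin{prop}
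\label{prop-smooth}
There exist a finite complex $X$, a unitarily flat bundle $F$ of rank $2$ over $X$, an even integer $m$, and smooth bundles of compact manifolds $W_i'\rightarrow Y_i$ with maps $W_i'\rightarrow X$ for $i=0,1$. There is also a fiberwise map $w:W_1'|_S\rightarrow W_0'|_S$, commuting up to homotopy with the maps to $X$. For every $\sigma\in\Aut(\C)$, the following hold.
\begin{enumerate}
\item $H_\bullet(X,F^\sigma)=0$.
\item The fiberwise homology of $W_i'$ with coefficients in $F^\sigma$ is $V^\sigma|_{Y_i}$, placed in degree $m$. The map $w$ induces the identity of $V^\sigma|_S$.
\item The vertical tangent bundles of the $W_i'$ are trivial.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct families of spaces and then smooth them.

\vspace{1.5mm}
\noindent\textbf{Step 1.} We construct families of finite complexes.

The ring $R$ is the filtered colimit of the rings $\Sp[\Omega X']$, where $X'$ runs over the finite connected pointed subcomplexes of $B\Gamma$. The categories of finite modules and their $K$-theories are the corresponding colimits. The category of finite $\Sp[\Omega X']$-modules is in turn the colimit, under suspension, of the category of finite retractive spaces over $X'$. This identifies its $K$-theory with the finite version of $A(X')$ (see \cite[\S2]{wa}).

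The manifolds $Y_0,Y_1,S$ are compact. Hence, for some $X'$ and all large even $m$, the data $\Sigma^mP_i$ and $\Sigma^mv$ come from families of finite retractive spaces over $X'$ and a map between them. After enlarging $X'$, Proposition \ref{prop-alg}(1) shows that the resulting maps $Y_i\rightarrow A(X')$ are homotopic to constants.

Push these families forward along the inclusion $X'\rightarrow X:=X'\times\mathbb{S}^1$. Call the resulting families $Z_i$. By taking $m$ large, we make the retractions $Z_{i,y}\rightarrow X$ at least $(2k+4)$-connected.

Let $F$ have holonomy $\rho$ along $X'$ and $-1$ along $\mathbb{S}^1$. The K\"unneth formula gives (1). Therefore $H_\bullet(Z_{i,y},F^\sigma)=H_\bullet(Z_{i,y},X;F^\sigma)$, and the latter is computed by $\Sigma^mP_{i,y}(\rho)\otimes_{\Qb,\sigma}\C$. So (2) holds for the $Z_i$.

\vspace{1.5mm}
\noindent\textbf{Step 2.} We apply Theorem \ref{thm-dww}.

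The functors $A$ and $\Sigma^\infty_+$ preserve the connectivity of $2$-connected maps \cite[\S2.3]{wa}. Thus $\Wh(Z_{i,y})\rightarrow\Wh(X)$ is $(2k+4)$-connected. Since $\dim Y_i=2k+1$, it suffices to show that the Euler characteristic gives a null-homotopic map $Y_i\rightarrow\Wh(X)$.

Its image in $A(X)$ is the family of retractive spaces $X\sqcup Z_{i,y}$. There is a natural cofiber sequence of retractive spaces over $X$,
\[
X\sqcup X\rightarrow X\sqcup Z_{i,y}\rightarrow Z_{i,y}\;.
\]
By additivity and Step 1, the middle family defines a map homotopic to a constant. The class of this constant in $\pi_0\Wh(X)$ is a finiteness obstruction, and it vanishes because the complexes are finite.

Hence $Z_i$ is fiber homotopy equivalent to a smooth bundle of compact manifolds. Over its total space, choose a vector bundle whose sum with the vertical tangent bundle is trivial. Let $W_i'$ be the associated disc bundle, with corners rounded. Then (3) holds.
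\end{proof}

\subsection{Construction of the acyclic family}
\label{ss-glue}
Let $W_2'$ be the product of $S$ with a compact smooth regular neighborhood of $X$ in a Euclidean space. For $i=0,1,2$, let $d_i$ be the fiber dimension of $W_i'$. Fix an even integer $d>4(d_0+d_1+d_2+m+k+2)$. Rounding corners, put
\[
W_i=W_i'\times D^{d-d_i}\;,\qquad U=W_1'|_S\times D^{d-1-d_1}\;.
\]
Let $N_i$ be the fiberwise boundary of $W_i$. Its fibers are closed, oriented, and of odd dimension $d-1$. Over $S$, the bundle $N_1$ is the fiberwise double of $U$.

The map $w$ and the map to $X$ give fiberwise maps from $W_1'|_S$ to $W_0|_S$ and to $W_2$. The inclusions $N_i\subseteq W_i$ are fiberwise $(d-d_i-1)$-connected. So we can deform these maps into $N_0|_S$ and $N_2$, and then, by general position, to fiberwise embeddings. Their normal bundles are stably trivial by Proposition \ref{prop-smooth}(3). Their rank exceeds the dimension of $W_1'|_S$, so they are trivial.

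We thus get fiberwise embeddings of codimension zero
\[
U\hookrightarrow N_0|_S\;,\qquad U\hookrightarrow N_2\;.
\]
We choose the first to preserve and the second to reverse the fiberwise orientation. Put
\begin{equation}
\label{eq-M}
W=W_0|_S\cup_UW_2\;,\qquad M=\big(N_0|_S\setminus\mathring U\big)\cup_{\partial U}\big(N_2\setminus\mathring U\big)\;.
\end{equation}
Then $M\rightarrow S$ is the fiberwise boundary of $W$, and its fibers are closed, oriented and odd-dimensional. After a homotopy, the maps to $X$ agree on $U$ and define a map $W\rightarrow X$. We write $F$ for all the pull-backs of $F$.

\begin{lem}
\label{lem-coh}
Let $\sigma\in\Aut(\C)$. The bundle $F^\sigma$ is acyclic on $M/S$ and on $N_2/S$. For $i=0,1$, the fiberwise cohomology of $N_i$ with coefficients in $F^\sigma$ is, as a flat bundle over $Y_i$,
\begin{equation}
\label{eq-coh}
H^m=(V^{\sigma c})^*\;,\qquad H^{d-1-m}=V^\sigma\;,\qquad H^j=0\ \text{ otherwise}\;.
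\end{equation}
\end{lem}

\begin{proof}
Let $C$ be a fiber of one of the bundles $W_i$ or $W$. By \eqref{eq-dual} and Poincar\'e-Lefschetz duality,
\[
H^j(C,F^\sigma)=H_j(C,F^{\sigma c})^*\;,\qquad H^j(C,\partial C;F^\sigma)=H_{d-j}(C,F^\sigma)\;.
\]
These identifications commute with parallel transport, since the fibers are oriented. For $W_0$ and $W_1$, Proposition \ref{prop-smooth}(2) and the exact sequence of $(C,\partial C)$ give \eqref{eq-coh}.

For $W_2$, all these groups vanish by Proposition \ref{prop-smooth}(1). The inclusion $U\rightarrow W_0|_S$ is a fiberwise homology isomorphism for every conjugate of $F$. By the Mayer-Vietoris sequence, the groups also vanish for $W$. This proves the acyclicity of $N_2$ and $M$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-main} and Corollary \ref{cor-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We take $(M/S,F)$ as in \S\ref{ss-glue}. All torsion forms below are over $S$ and have coefficients in $F^\sigma$. Apply \eqref{eq-glue} to the two pieces of $M$ in \eqref{eq-M} and to two copies of $U$. We get
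\[
\T_\Theta(M)+\T_\Theta(N_1|_S)=\T_\Theta(N_0|_S)+\T_\Theta(N_2)\;.
\]
By Lemma \ref{lem-coh}, $\T_\Theta(M)$ represents $\tau_k^\mathrm{BL}(M/S,F^\sigma)$. The pair $(N_2,F^\sigma)$ is acyclic and is pulled back from a point, so $\T_\Theta(N_2)=0$.

Formula \eqref{eq-coh} defines a graded flat bundle $H^\bullet$ on all of $Y$. Choose a metric on it. Since $\partial Y_0=S=-\partial Y_1$, Lemma \ref{lem-stokes} gives
\begin{align*}
\int_S\T_\Theta(N_0|_S)&=\int_S\Theta(H^\bullet|_S)-\int_{Y_0}f_k(H^\bullet)\;,\\
\int_S\T_\Theta(N_1|_S)&=\int_S\Theta(H^\bullet|_S)+\int_{Y_1}f_k(H^\bullet)\;.
\end{align*}
We subtract these identities. As $m$ is even and $d-1-m$ is odd, \eqref{eq-sym} yields
\[
\int_S\tau_k^\mathrm{BL}(M/S,F^\sigma)=-\int_Yf_k(H^\bullet)=\int_Yf_k(V^\sigma)+\e\int_Yf_k(V^{\sigma c})\;.
\]
By Proposition \ref{prop-alg}(3), this is \eqref{eq-main}. For $\sigma=\mathrm{Id}$, the right hand side is $2r_k(x)$ by \eqref{eq-sym}.
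\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
The group $K_{2k+1}(\Qb)$ is divisible \cite{su}. Hence its image under $r_k$ is a $\Q$-vector space, and (1) follows from Theorem \ref{thm-main}. Statement (3) follows from (1) and Theorem \ref{thm-borel}, after multiplying one row by a rational number.

For (2), the holonomy of $N$ lifts to $SL_2(\C)$. By rigidity it is conjugate into $SL_2(\Qb)$. The developing map defines a metric on the associated flat bundle. At each point, in suitable orthonormal frames, $h^{-1}\nabla h=\sum_as_a\,dx^a$, where the $s_a$ are the Pauli matrices. Therefore $f_1=\pm\frac{3}{4\pi}\,d\mathrm{vol}$.

The space $BSL(\Qb)^+$ is simply connected, so its Hurewicz map is surjective in degree $3$. Thus $\frac{3}{4\pi}\mathrm{vol}(N)$ lies in the $\Q$-vector space $r_1(K_3(\Qb))$, and (2) follows from (1).
\end{proof}

\section{Conjugate torsion classes}

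\subsection{Construction}
Fix $\sigma\in\Aut(\C)$. Let $(M/S,F)$ be admissible and put $G=F^\sigma$. Choose any metric $h$ on $G$, and give $G^*$ the dual metric. With $\Theta$ and $\Theta^\vee$ as in Lemma \ref{lem-theta}, set
\begin{equation}
\label{eq-Tsigma}
\T^\sigma(M/S,F)=\tfrac12\Big(\T_\Theta(M/S,G)+\e\,\T_{\Theta^\vee}(M/S,G^*)\Big)\in Q_k(S)\;.
\end{equation}

\begin{prop}
\label{prop-closed}
The form $\T^\sigma(M/S,F)$ is closed. Its cohomology class is independent of all choices and commutes with base change.
\end{prop}

\begin{proof}
We have $H^j(Z,G)=H^j(Z,F)^\sigma$ and, by \eqref{eq-dual}, $H^j(Z,G^*)\simeq H^j(Z,F)^{\sigma c}$. The composition factors of $H^j(Z,F)$ are unitary. Using \eqref{eq-dual} again, we obtain the following fact.
\begin{itemize}
\item[$(*)$] The composition factors of $H^j(Z,G^*)$ are the duals of those of $H^j(Z,G)$, with the same multiplicities.
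\end{itemize}
By \eqref{eq-dtheta} and \eqref{eq-bl},
\[
d\T_\Theta(M/S,G)=\int_Ze(TZ,\nabla^{TZ})f_k(G,h)-\sum_j(-1)^j\sum_Lf_k(L,h_L)\;,
\]
where $L$ runs over the composition factors of $H^j(Z,G)$. By $(*)$ and \eqref{eq-sym}, $d\T_{\Theta^\vee}(M/S,G^*)$ is $-\e$ times this form. Hence \eqref{eq-Tsigma} is closed.

Let $\varphi:S'\rightarrow S$ be a smooth map, and let $\Theta'$ be defined by any reference metrics on $S'$. For a flat bundle $H$ with a metric over $S$, consider $\Theta'(\varphi^*H)-\varphi^*\Theta(H)$. By \eqref{eq-theta}, it is independent of the metric and additive in short exact sequences. Therefore
\[
\Theta'(\varphi^*H)-\varphi^*\Theta(H)=\sum_L\Theta'(\varphi^*L,\varphi^*h_L)\;,
\]
summed over the composition factors of $H$. The same formula holds for the dual rules. By $(*)$ and \eqref{eq-thetadual}, these terms cancel in \eqref{eq-Tsigma}. Thus $\T^\sigma$ commutes with base change. Taking $\varphi=\mathrm{Id}$ shows that it is independent of the reference metrics.

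Finally, two choices of geometric data can be joined over $S\times[0,1]$. Closedness and naturality then show that they give the same class.
\end{proof}

\begin{defn}
The conjugate torsion class of $(M/S,F)$ is
\[
\tau_k^\sigma(M/S,F)=\big[\T^\sigma(M/S,F)\big]\in H^{2k}(S,\R)\;.
\]
\end{defn}

\subsection{Additivity, transfer and induction}

\begin{prop}
\label{prop-axioms}
The invariant $\tau_k^\sigma$ satisfies Axioms 1, 2, 3, 5 and 6. If $F^\sigma\simeq F$, then $\tau_k^\sigma(M/S,F)=\tau_k^\mathrm{BL}(M/S,F)$.
\end{prop}

\begin{proof}
Axiom 1 is part of Proposition \ref{prop-closed}. Axiom 2 follows from \eqref{eq-glue}, applied to both terms of \eqref{eq-Tsigma}. For Axiom 5, we use an orthogonal sum of metrics.

For Axiom 6, we pull back the horizontal distribution and the Riemannian metric along $p$. The fiberwise de Rham complexes of $G$ and $p_*G$ are then identified, together with their superconnections and $L^2$-metrics. The same is true for the duals. So the forms \eqref{eq-Tsigma} agree.

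We turn to Axiom 3. The case $n=0$ is immediate, so let $n\geqslant1$. Give the spheres volume one, and give $q^*G$ the metric $q^*h$. The cohomology of $q^*G$ along the spheres is then $(G,h)$ in degrees $0$ and $n$. Let $Z'$ be the fiber of $M'/S$. Ma's theorem \cite[Thm. 0.1]{ma} holds for arbitrary flat bundles. It states that
\begin{align*}
\T(M'/S,q^*G)={}&\chi(\mathbb{S}^n)\T(M/S,G)+\int_Ze(TZ,\nabla^{TZ})\T(M'/M,q^*G)\\
&+\T_\mathrm{Leray}-\int_{Z'}\widetilde e\;q^*f_k(G,h)\;.
\end{align*}
Here $\widetilde e$ is a transgressed Euler form which does not depend on $G$. The term $\T_\mathrm{Leray}$ is the sum of the torsion forms of the pages $E_r$, $r\geqslant2$, of the Leray spectral sequence and of the filtration of its abutment. By \eqref{eq-theta} and \eqref{eq-complex}, this sum telescopes to
\[
\T_\mathrm{Leray}=\chi(\mathbb{S}^n)\Theta\big(H^\bullet(Z,G)\big)-\Theta\big(H^\bullet(Z',q^*G)\big)\;.
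\]
Now add $\e$ times the same identity for $G^*$ and $\Theta^\vee$. The terms containing $\widetilde e$ cancel by \eqref{eq-sym}. By \eqref{eq-thetadual} over $M$, we have
\[
\T(M'/M,q^*G)+\e\,\T(M'/M,q^*G^*)=2\T^\sigma(M'/M,q^*F)\;.
\]
Axiom 3 follows.

Finally, suppose that $F^\sigma\simeq F$. Choose $h$ flat, and choose $h_L$ flat for every unitary $L$. Then \eqref{eq-Tsigma} represents
\[
\tfrac12\big(\tau_k^\mathrm{BL}(M/S,F)+\e\,\tau_k^\mathrm{BL}(M/S,\overline F)\big)\;.
\]
Conjugating a flat bundle and its metric conjugates the supertraces which define the torsion forms. In degree $2k$, these forms are real and carry the normalizing factor $(2\pi i)^{-k}$. Hence conjugation multiplies them by $\e$, and the two summands are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm-new}}

\begin{proof}[Proof of Theorem \ref{thm-new}]
Let $\sigma$ fix $\Q^\mathrm{ab}$. If $F$ has finite holonomy, its character takes values in $\Q^\mathrm{ab}$, so $F^\sigma\simeq F$. Proposition \ref{prop-axioms} gives (2). Axioms 4 and 7 involve only finite holonomy, and they hold for $\tau_k^\mathrm{BL}$ by \cite{pzz}. Together with Proposition \ref{prop-axioms}, this gives (1).

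Let $(M/S,F)$ be attached to $x$ by Theorem \ref{thm-main}. Applying \eqref{eq-main} to $\sigma$ and to $\sigma c$, we find
\begin{equation}
\label{eq-period}
\int_S\tau_k^\sigma(M/S,F)=r_k(\sigma x)+\e\,r_k(\sigma cx)\;.
\end{equation}
Suppose that $\sum_ia_i\tau_k^{\sigma_i}$ vanishes on all these pairs. Choose a finite Galois extension $E/\Q$ containing $\sqrt{-1}$, large enough that the double cosets of the $\sigma_i$ remain distinct in $\Gal(E/\Q)$. By \eqref{eq-period} and Theorem \ref{thm-borel},
\[
\sum_ia_i\big(t(\sigma_i)+\e\,t(\sigma_ic)\big)=0
\]
for every function $t:\Gal(E/\Q)\rightarrow\R$ with $t(cg)=\e t(g)$.

Fix $j$. Take $t(\sigma_j)=1$, $t(c\sigma_j)=\e$, and $t=0$ elsewhere. The terms with $i\neq j$ vanish. The remaining term is $2a_j$ if $\sigma_j$ commutes with $c$ on $E$, and $a_j$ otherwise. Hence $a_j=0$, which proves (3).

The group $\Gal(\Qb/\Q^\mathrm{ab})$ has the cardinality of the continuum, and each of its elements extends to $\C$. Each double coset has at most four elements. So the differences $\tau_k^\sigma-\tau_k^\mathrm{BL}$ give the last assertion.
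\end{proof}

\begin{rem}
\label{rem-def}
Let $M$ be compact with odd-dimensional fiber. By the rigidity theorem of Bismut and Goette \cite[\S3]{bg}, $\tau_k^\mathrm{BL}$ is constant along paths of acyclic flat bundles. The acyclic representations of $\pi_1(M)$ of a given rank form a variety defined over $\Q$, whose connected components are permuted by $\sigma$. Hence $\tau_k^\sigma$ is constant along paths of acyclic unitarily flat bundles.

Characters of finite order are dense among unitary characters, and acyclicity is an open condition. So an acyclic unitary line bundle can be deformed to one of finite holonomy. For such line bundles, all the invariants of Theorem \ref{thm-new} therefore equal $\tau_k^\mathrm{BL}$. Thus rank $2$ cannot be replaced by rank $1$ in Theorem \ref{thm-new}(3).
\end{rem}

\begin{thebibliography}{99}

\bibitem{bg} J.-M. Bismut and S. Goette, \emph{Families torsion and Morse functions}, Ast\'erisque \textbf{275} (2001).

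\bibitem{bl} J.-M. Bismut and J. Lott, \emph{Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem{bo1} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 235--272.

\bibitem{bo2} A. Borel, \emph{Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa \textbf{4} (1977), 613--636; errata, \textbf{7} (1980), 373.

\bibitem{bs} A. Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{bur} J. I. Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem{ch} J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. \textbf{109} (1979), 259--322.

\bibitem{dw} W. Dwyer, \emph{Noncommutative localization in homotopy theory}, London Math. Soc. Lecture Note Ser. 330, Cambridge Univ. Press, 2006, 24--39.

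\bibitem{dww} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{ekmm} A. Elmendorf, I. Kriz, M. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{g2} S. Goette, \emph{Morse theory and higher torsion invariants I, II}, arXiv:math/0111222 and arXiv:math/0305287.

\bibitem{g} S. Goette, \emph{Torsion invariants for families}, Ast\'erisque \textbf{328} (2009), 161--206.

\bibitem{ig} K. Igusa, \emph{Higher Franz-Reidemeister torsion}, AMS/IP Stud. Adv. Math. 31, 2002.

\bibitem{ig2} K. Igusa, \emph{Axioms for higher torsion invariants of smooth bundles}, J. Topol. \textbf{1} (2008), 159--186.

\bibitem{ik} K. Igusa and J. Klein, \emph{The Borel regulator map on pictures II. An example from Morse theory}, $K$-Theory \textbf{7} (1993), 225--267.

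\bibitem{kw} J. Klein and B. Williams, \emph{The refined transfer, bundle structures, and algebraic $K$-theory}, J. Topol. \textbf{2} (2009), 321--345.

\bibitem{lt} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019), 877--930.

\bibitem{lo} J. Lott, \emph{Secondary analytic indices}, in: Regulators in analysis, geometry and number theory, Progr. Math. 171, Birkh\"auser, 2000, 231--293.

\bibitem{lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{ma} X. Ma, \emph{Functoriality of real analytic torsion forms}, Israel J. Math. \textbf{131} (2002), 1--50.

\bibitem{mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{mu} W. M\"uller, \emph{Analytic torsion and $R$-torsion of Riemannian manifolds}, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem{nr} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. \textbf{8} (2004), 1385--1425.

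\bibitem{ns} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{ohrt} C. Ohrt, \emph{Axioms for higher twisted torsion invariants of smooth bundles}, Algebr. Geom. Topol. \textbf{17} (2017), 3665--3701.

\bibitem{py} M. Puchol and J. Yan, \emph{Generalized Morse functions, excision and higher torsions}, arXiv:2407.17100.

\bibitem{pzz2} M. Puchol, Y. Zhang and J. Zhu, \emph{Adiabatic limit, Witten deformation and analytic torsion forms}, arXiv:2009.13925.

\bibitem{pzz} M. Puchol, Y. Zhang and J. Zhu, \emph{A comparison between the Bismut-Lott torsion and the Igusa-Klein torsion}, arXiv preprint, May 2021.

\bibitem{rez} A. Reznikov, \emph{All regulators of flat bundles are torsion}, Ann. of Math. \textbf{141} (1995), 373--386.

\bibitem{su} A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

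\bibitem{wa} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
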